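\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\normalfont(\arabic*)}}

\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
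\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\'Etale geometry and Schur-finiteness in\\ $t$-structured tensor triangulated $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liang asked whether four basic properties of \'etale morphisms hold in every projectively rigid $ttt$-$\infty$-category: cancellation, separability, locality on the source, and spreading out. We show that the answers are governed by Schur-finiteness, the condition in Deligne's theorem on tensor categories.

All four properties hold, in any characteristic and with no noetherian hypothesis, if the compact projective objects are Schur-finite. In that case the \'etale algebras are classified by the flat, finitely presented, unramified algebras of the heart. All four fail if some compact projective object has unbounded rank, as happens for presheaves on the $1$-dimensional cobordism category. For rational categories, and for semisimple tensor categories of any characteristic, each of the four properties is equivalent to Schur-finiteness.
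\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The passage from commutative algebra to \'etale geometry rests on a few theorems of Grothendieck \cite[\S17]{EGA}. The diagonal of an \'etale morphism is open. A morphism between \'etale schemes is \'etale. \'Etaleness can be checked on an \'etale cover of the source, and it is compatible with filtered limits. These facts are used to give the small \'etale site its finite limits, to define \'etale morphisms of Deligne--Mumford stacks by charts, and to compute stalks. They extend to $\mathbf E_\infty$-rings through Lurie's rigidity theorem \cite[\S7.5]{HA}, which has a graded counterpart in Dirac geometry \cite{HP}.

Liang \cite{Lia} has developed higher algebra in a \emph{projectively rigid $ttt$-$\infty$-category} $\cA$. This is a presentably symmetric monoidal stable $\infty$-category with a compatible right complete $t$-structure, such that $\cA_{\geq0}$ is generated by compact projective objects and these are exactly its dualizable objects. Spectra, genuine $G$-spectra and Voevodsky motives with the Chow $t$-structure are examples. A morphism of connective $\mathbf E_\infty$-algebras in $\cA$ is \emph{\'etale} if it is flat and finitely presented and has vanishing cotangent complex. Liang proves \'etale rigidity in this generality and proposes to develop derived geometry inside $\cA$. The four statements on which such a geometry depends are left open in \cite[Question 8.1]{Lia}:
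\begin{enumerate}[label=(E\arabic*)]
\item Every morphism between \'etale $A$-algebras is \'etale.
\item Every \'etale $A$-algebra $B$ is separable: $B\otimes_AB\to B$ has a bimodule section.
\item If $B\to C$ is faithfully flat and \'etale, then $A\to B$ is \'etale if and only if $A\to C$ is.
\item If $B=\varinjlim B_i$ is a filtered colimit of finitely presented $A$-algebras, then every \'etale $B$-algebra is the base change of an \'etale $B_i$-algebra for some $i$.
\end{enumerate}
We say that one of these \emph{holds in $\cA$} if it holds for all connective $\mathbf E_\infty$-algebras in $\cA$.

The classical proofs do not apply, because Nakayama's lemma fails even in the simplest equivariant example. The transfer ideal of the Burnside Green functor of $C_p$ is finitely generated and idempotent, but it is not generated by an idempotent element; compare \cite[Remark 6.19]{Lia}.

\subsection*{Main results}
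\addcontentsline{toc}{subsection}{Main results}

Call a compact projective object $V$ \emph{Schur-finite} if, for some $m$, the identity of $V^{\otimes m}$ is a linear combination of the other permutations of the factors. Rationally, this says that some Schur functor kills $V$. Call $\cA$ Schur-finite if all its compact projective objects are. This includes spectra, graded and filtered spectra, the synthetic modules of Dirac geometry, and genuine $G$-spectra for finite $G$ (Example \ref{examples}).

\begin{ThmAlpha}[Theorems \ref{criterion}, \ref{spread} and \ref{source}]\label{A}
Suppose that $\cA$ is Schur-finite. Then \textup{(E1)--(E4)} hold in $\cA$. Moreover, if $A\to B$ is flat and $\pi_0B$ is a finitely presented $\pi_0A$-algebra, then the following are equivalent:
\begin{enumerate}
\item $A\to B$ is \'etale.
\item $\pi_0A\to\pi_0B$ is unramified.
\item $A\to B$ is separable of finite degree.
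\end{enumerate}
\end{ThmAlpha}

The target of Liang's rigidity equivalence is defined using the derived cotangent complex. Theorem \ref{A} replaces it by a category defined entirely in the heart. For example, if $A$ is a commutative algebra in $\Sp_G$, then \'etale $A$-algebras are the same as flat, finitely presented algebras over the Green functor $\pi_0A$ with vanishing K\"ahler differentials.

In the other direction, say that $V$ has \emph{unbounded rank} if, for every $n$, it acquires a free summand of rank $n$ over some nonzero commutative algebra.

\begin{ThmAlpha}[Theorem \ref{counter} and Corollary \ref{fail}]\label{B}
Suppose that some compact projective object of $\cA$ has unbounded rank. Then there are discrete commutative algebras
\[
R\to A_0\to A_1\to\cdots\to A_\infty=\varinjlim A_i\to C
\]
such that $C$ and all $A_i$ with $i<\infty$ are \'etale over $R$, the map $A_\infty\to C$ is faithfully flat and \'etale, and $A_\infty$ is flat over no $A_i$ with $i<\infty$. Consequently each of \textup{(E1)--(E4)} fails in $\cA$. This applies to the universal example $\Fun(\mathbf{Cob}_1^{\mathrm{op}},\Sp)$.
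\end{ThmAlpha}

For two large classes of categories these theorems cover all cases.

\begin{ThmAlpha}[Theorem \ref{dichotomy}]\label{C}
Suppose that $\cA$ is $\Q$-linear, or that its heart is the ind-completion of a semisimple pretannakian category over an algebraically closed field of any characteristic. Then each one of \textup{(E1)}, \textup{(E2)}, \textup{(E3)}, \textup{(E4)} holds in $\cA$ if and only if $\cA$ is Schur-finite.
\end{ThmAlpha}

In view of Deligne's theorem \cite{Del}, each of the four properties therefore singles out the super-Tannakian categories among the semisimple pretannakian categories over $\mathbf C$. In $\mathrm{DM}(k,\Q)$ with the Chow $t$-structure, each is equivalent to the conjecture that all Chow motives over $k$ are Schur-finite.

We record the closest earlier work. \'Etale Green and Tambara functors are studied in \cite{LRZ,Wis,Ric}; Richter shows that flat separable Tambara functors are formally \'etale. Coulembier and Sherman \cite{CS} construct, in a category of superexponential growth, a semisimple commutative algebra which is not a product of simple algebras. This is a precursor of the failure of (E2). An integral notion of Schur-finiteness, also expressed by relations among permutations, is studied in \cite{ISF}. Our use of torsion modules and fractions follows O'Sullivan \cite{OS}, who describes the generic fibre of a rigid category with a faithful super fibre functor in characteristic zero. We use no fibre functors. The counterexample combines Choi's observation on the Hochschild homology of semilattices \cite{Cho} with the relation between pebble games and Nullstellensatz degree \cite{BP,dR}.

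\subsection*{Outline}
\addcontentsline{toc}{subsection}{Outline}
\begin{itemize}
\item \textbf{Section 1 (Preliminaries):} We state the results of \cite{Lia} that are needed and define the two size conditions.
\item \textbf{Section 2 (Generic linear algebra):} A relation of minimal degree among permutations replaces the determinant. It gives generic forms of Cramer's rule and Nakayama's lemma.
\item \textbf{Section 3 (\'Etale algebras in Schur-finite categories):} We use flatness to pass from generic statements to global ones, and prove Theorem \ref{A}.
\item \textbf{Section 4 (\'Etale algebras in unbounded rank):} We encode a pebble game in an \'etale algebra, and prove Theorem \ref{B}.
\item \textbf{Section 5 (The dichotomy):} We prove Theorem \ref{C}.
\item \textbf{Section 6 (Questions and future directions):} We describe the case which remains open.
\end{itemize}

\subsection*{Conventions and notations}
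\addcontentsline{toc}{subsection}{Conventions and notations}
\begin{itemize}
\item We fix a projectively rigid $ttt$-$\infty$-category $\cA$ with heart $\bA$. We write $\cC\subset\bA$ for the compact objects which are projective in the abelian sense, and $\Gamma=\Hom_{\bA}(\one,-)$. The functor $\Gamma$ is exact and preserves colimits.
\item An \emph{algebra} is a connective $\mathbf E_\infty$-algebra in $\cA$. A \emph{discrete algebra} is a commutative algebra in $\bA$. A morphism is \emph{L-\'etale} if its cotangent complex vanishes. \emph{Finitely presented} means compact; we add ``in $\bA$'' when compactness among discrete algebras is meant.
\item A discrete module over a discrete algebra $A$ is \emph{finitely generated} if it is a quotient of $V\otimes A$ with $V\in\cC$. A discrete $A$-algebra is finitely generated if it is a quotient of $\Sym_A(V\otimes A)$.
\item A formula which is linear in each of its variables denotes a morphism out of the corresponding tensor product, with the symmetry used to reorder factors. We write $p_a\otimes p^a$ for the coevaluation of a dualizable module $P$, and $e'\otimes e''$ for an element $e\in\Gamma(M\otimes_AN)$.
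\end{itemize}

\section{Preliminaries}

This section collects the facts that allow us to work mostly in the heart.

\subsection{Flat, \'etale and separable algebras}

\begin{prop}[Liang]\label{input}
Let $A\to B\to C$ be morphisms of algebras.
\begin{enumerate}
\item The category $\cC$ generates $\bA$ and consists of its dualizable objects. The functor $\pi_0$ identifies it with the homotopy category of compact projective objects of $\cA_{\geq0}$ \textup{\cite[3.8, 3.14]{Lia}}.
\item A connective $A$-module $M$ is flat if and only if $N\otimes_AM$ is discrete for every discrete $A$-module $N$. If $A$ is discrete, this holds if and only if $M$ is discrete and flat in $\bA$. Flat modules are exactly the filtered colimits of compact projective modules \textup{\cite[2.15, 3.19, 3.20]{Lia}}.
\item The functor $\pi_0$ preserves flatness and faithful flatness, and detects equivalences between flat modules. The map $A\to B$ is faithfully flat if and only if its cofiber is flat \textup{\cite[2.26]{Lia}}.
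\item Let $B\to C$ be faithfully flat. If $A\to C$ is flat, so is $A\to B$. If $A\to C$ and $B\to C$ are L-\'etale, so is $A\to B$ \textup{\cite[2.24, 6.10]{Lia}}.
\item If $A\to B$ is finitely presented, then $L_{B/A}$ is perfect. An L-\'etale map $A\to B$ is finitely presented if and only if $\pi_0A\to\pi_0B$ is finitely presented in $\bA$ \textup{\cite[6.33]{Lia}}.
\end{enumerate}
\end{prop}

Let $A\to B$ be a map of discrete algebras, and let $I$ be the kernel of the multiplication $B\otimes_AB\to B$, formed in $\bA$. The map is \emph{unramified} if $I=I^2$. A \emph{separability idempotent} is an element $e\in\Gamma(B\otimes_AB)$ with $1-e\in\Gamma(I)$ and $eI=0$, that is,
\begin{equation}\label{sep}
e'e''=1,\qquad be'\otimes e''=e'\otimes be''.
\end{equation}
It is unique if it exists, and hence symmetric.

\begin{lem}\label{basic}
Let $A\to B$ be a flat morphism of algebras.
\begin{enumerate}
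\item If $A\to B$ is L-\'etale, then $\pi_0A\to\pi_0B$ is unramified.
\item If $B\otimes_{B\otimes_AB}B\to B$ is an equivalence, then $A\to B$ is L-\'etale.
\item $B$ is separable if and only if $\pi_0B$ has a separability idempotent. In that case $B$ is L-\'etale over $A$, and every $B$-module which is flat over $A$ is flat over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The algebra $\pi_0(B\otimes_AB)/I^2$ is a split square-zero extension of $\pi_0B$. The two evident maps from $B$ to it agree, because $L_{B/A}=0$. Their difference generates $I/I^2$.

(2) An idempotent algebra has vanishing cotangent complex, by base change. The cofiber sequence for $B\to B\otimes_AB\to B$ gives $L_{B/B\otimes_AB}\simeq L_{B/A}[1]$.

(3) A bimodule section sends $1$ to a separability idempotent. Conversely, a separability idempotent cuts out a direct factor of $B\otimes_AB$, which maps to $B$ by an equivalence by Proposition \ref{input}(3). This gives a section and shows that (2) applies. The section exhibits any $B$-module $N$ as a retract of $B\otimes_AN$, which proves the last claim.
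\end{proof}

For a flat separable $A$-algebra $B$, let $B^{[n]}$ be the direct factor of $B^{\otimes_An}$ defined by the idempotent $\prod_{i<j}(1-e_{ij})$. Following Balmer \cite{Bal}, we say that $B$ has \emph{finite degree} if $B^{[n]}=0$ for some $n$. The $n$ maps $B\to B^{[n]}$ define orthogonal idempotents of $B\otimes_AB^{[n]}$, which split off a free $B^{[n]}$-module of rank $n$.

\subsection{Schur-finiteness and rank}

\begin{de}
Let $V\in\cC$.
\begin{enumerate}
\item $V$ is \emph{Schur-finite} if, for some $m$, an element of $\Gamma(\one)[\Sn_m]$ in which the identity permutation has coefficient $1$ acts as zero on $V^{\otimes m}$. We say that $\cA$ is Schur-finite if every object of $\cC$ is.
\item $V$ has \emph{unbounded rank} if for every $n$ there is a nonzero discrete algebra $R_n$ such that $R_n^{\oplus n}$ is a direct summand of the $R_n$-module $V\otimes R_n$.
\end{enumerate}
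\end{de}

Schur-finiteness passes to summands and duals. The two conditions exclude each other. Indeed, an element as in (1) does not kill the tensor product of the $m$ basis vectors of $R_m^{\oplus m}$.

\begin{ex}\label{examples}
Let $k$ be $\Z$ or a subfield of $\Gamma(\one)$. If the image of $k[\Sn_m]\to\End(V^{\otimes m})$ is generated as a $k$-module by fewer than $m!$ elements, then $V$ is Schur-finite. Otherwise the identity coefficients of the elements of the kernel would lie in a maximal ideal $\mathfrak m$ of $k$. Since the kernel is an ideal, so would all their coefficients, and the image would surject onto $(k/\mathfrak m)[\Sn_m]$. This criterion applies in the following cases.
\begin{enumerate}
\item If $V$ is a sum of $r$ invertible objects, then $2^rr^{2m}$ generators suffice. Indeed, each of the $r^{2m}$ matrix entries of a permutation is zero or is determined up to a product of the $r$ self-symmetries. This covers spectra, graded and filtered spectra, Dirac geometry, and sheaves on Stone spaces.
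\item If $V$ is the Burnside Mackey functor of a finite $G$-set $X$, then $\End(V^{\otimes m})$ is free abelian of rank $O(|X|^{2m})$. So $\Sp_G$ is Schur-finite.
\item In a pretannakian category of moderate growth, $\dim\End(V^{\otimes m})$ grows at most exponentially.
\end{enumerate}
A vector bundle of rank less than $m$ is also Schur-finite, since the antisymmetrizer of degree $m$ kills its $m$th tensor power.
\end{ex}

\begin{ex}\label{cob}
Let $\cA=\Fun(\mathbf{Cob}_1^{\mathrm{op}},\Sp)$ and let $V\in\cC$ correspond to the point. There is a symmetric monoidal left adjoint $\bA\to\mathrm{Ab}$ sending $V$ to $\Z^n$. Let $G$ be its right adjoint and put $R_n=G(\Z)$. Then $\Gamma(R_n)=\Z$, and the projection formula gives $V\otimes R_n\cong G(\Z^n)=R_n^{\oplus n}$. So $V$ has unbounded rank.
\end{ex}

\section{Generic linear algebra}

In this section $\cA$ is Schur-finite, and all algebras, modules and tensor products are taken in $\bA$. We fix a discrete algebra $A$.

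\subsection{Domains}

The finitely generated ideals of $A$ are the ideals $(f)$ generated by morphisms $f:X\to A$ with $X\in\cC$. We have $(f)(g)=(f\otimes g)$. We call $A$ a \emph{domain} if $A\neq0$ and products of nonzero ideals are nonzero. An ideal $\mathfrak p$ is \emph{prime} if $A/\mathfrak p$ is a domain.

\begin{lem}\label{zorn}
Suppose that certain ideals of $A$ are called good. Assume that $A$ is good, that products of good ideals are good, and that an ideal is good if and only if it contains a finitely generated good ideal. If $0$ is not good, then there is a prime $\mathfrak p$ which is not good and such that all strictly larger ideals are good.
\end{lem}
\begin{proof}
Zorn's lemma gives an ideal $\mathfrak p\neq A$ which is maximal among those that are not good. A product of two strictly larger ideals is good, so it is not contained in $\mathfrak p$.
\end{proof}

Let $A$ be a domain. A module is \emph{torsion} if each finitely generated submodule is killed by a nonzero ideal. Torsion modules are closed under subquotients and under tensoring with any module. If $f:X\to A$ is nonzero, then the adjoint map $A\to X^\vee\otimes A$ is injective, since its kernel is killed by $(f)$. It remains injective after tensoring with a flat module. Hence a flat module has no nonzero torsion submodule.

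\subsection{Cramer's rule and Nakayama's lemma}

\begin{lem}\label{relation}
Let $A\neq0$, let $P=V\otimes A$ with $V\in\cC$, and let $K\subset P$ be any submodule. There are $n\geq0$ and $\xi_0,\dots,\xi_n\in\Gamma(A)[\Sn_n]$ such that $\xi_0$ induces a nonzero map $K^{\otimes n}\to P^{\otimes n}$ and
\begin{equation}\label{cramer}
\xi_0(k_1\otimes\dots\otimes k_n)\otimes k=\sum_{i=1}^n\xi_i(k_1\otimes\dots\otimes k\otimes\dots\otimes k_n)\otimes k_i
\end{equation}
as maps $K^{\otimes(n+1)}\to P^{\otimes(n+1)}$. Here tensor powers are over $A$, and $k$ replaces $k_i$ in the $i$th term.
\end{lem}
\begin{proof}
Take the least $m$ for which a nonzero element $\xi\in\Gamma(A)[\Sn_m]$ induces the zero map $K^{\otimes m}\to P^{\otimes m}$. It exists by Schur-finiteness, and $m=n+1\geq1$. After multiplying $\xi$ by a permutation, we may assume that its identity coefficient is nonzero. Decompose it along cosets as $\xi=\xi_0-\sum_{i=1}^n\xi_i\cdot(i,n+1)$ with $\xi_i\in\Gamma(A)[\Sn_n]$. This gives \eqref{cramer}. Since $\xi_0\neq0$, it induces a nonzero map by the minimality of $m$.
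\end{proof}

\begin{prop}[Generic projectivity]\label{genproj}
Let $A$ be a domain.
\begin{enumerate}
\item Let $\iota:P=V\otimes A\to M$ be surjective, with $V\in\cC$. There are a nonzero $f:X\to A$ with $X\in\cC$ and an $A$-linear map $\sigma:X\otimes M\to P$ such that $\iota\sigma(x\otimes m)=f(x)m$.
\item For any module $M$ and any inclusion $N'\subset N$, the kernel of $M\otimes_AN'\to M\otimes_AN$ is torsion.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Apply Lemma \ref{relation} to $K=\ker\iota$. Since $K$ is the filtered union of its finitely generated submodules, there is $g:U\to K$ with $U\in\cC$ and $\xi_0g^{\otimes n}\neq0$. Put $X=(V^\vee)^{\otimes n}\otimes U^{\otimes n}$. For $x=\lambda\otimes u_1\otimes\dots\otimes u_n$, define
\[
f(x)=\lambda\bigl(\xi_0(gu_1\otimes\dots\otimes gu_n)\bigr),\qquad
\rho(x\otimes p)=\sum_i\lambda\bigl(\xi_i(gu_1\otimes\dots\otimes p\otimes\dots\otimes gu_n)\bigr)\,gu_i.
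\]
Then $f\neq0$, the map $\rho:X\otimes P\to P$ lands in $K$, and \eqref{cramer} says that $\rho(x\otimes k)=f(x)k$ on $X\otimes K$. So $x\otimes p\mapsto f(x)p-\rho(x\otimes p)$ descends to the required $\sigma$.

(2) By passage to filtered colimits we may assume that $M$ is as in (1). The action of $f$ on the kernel then factors through the kernel of $P\otimes_AN'\to P\otimes_AN$, which is zero.
\end{proof}

\begin{prop}[Generic Nakayama lemma]\label{gennak}
Let $D=A\oplus I$ be an augmented $A$-algebra with $A\neq0$. Suppose that the ideal $I$ is finitely generated and $I=I^2$. Then there are $X\in\cC$, a nonzero $f:X\to A$ and a map $\gamma:X\to I$ such that $\gamma(x)a=f(x)a$ on $X\otimes I$.
\end{prop}
\begin{proof}
Choose a surjection $d:V\otimes D\to I$ with $V\in\cC$. Its restriction to $V\otimes I$ has image $I^2=I$. By projectivity there is a $D$-linear map $\varphi:V\otimes D\to V\otimes I$ with $d\varphi=d$. Thus $g=1-\varphi$ satisfies $dg=0$ and $g\equiv1$ modulo $I$.

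Apply Lemma \ref{relation} with $K=P=V\otimes A$, and extend scalars to $D$. In \eqref{cramer}, substitute $k_i=gv_i$ and apply $d$ to the last factor. The right side becomes zero. Hence the map
\[
h:X=(V^\vee)^{\otimes n}\otimes V^{\otimes n}\to D,\qquad \lambda\otimes v\mapsto\lambda(\xi_0g^{\otimes n}v),
\]
annihilates $I$. Its reduction $f:X\to A$ modulo $I$ is adjoint to $\xi_0$, so it is nonzero. Take $\gamma=f-h$.
\end{proof}

\subsection{The ideal transform}

We cannot invert a morphism $f:X\to A$, and we use the functions on its nonvanishing locus instead. Put $J=(f)$. A module is \emph{$J$-power torsion} if it is the union of submodules killed by powers of $J$.

\begin{cons}
Let $Q$ be the cokernel of
\[
X\otimes X\otimes A\to X\otimes A,\qquad x\otimes y\mapsto f(x)y-f(y)x.
\]
Write $Q_n=Q^{\otimes_An}$, and let $f_n:Q_n\to A$ be induced by $f$. The maps $Q_{n+1}\to Q_n$ which apply $f$ to one factor all coincide. Using them, define
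\[
T_f(N)=\varinjlim_n\uHom_A(Q_n,N).
\]
\end{cons}

\begin{lem}\label{transform}
\begin{enumerate}
\item $T_f$ is left exact, lax symmetric monoidal, and commutes with filtered colimits. For $F$ flat, $\uHom_A(Q_n,N)\otimes_AF\cong\uHom_A(Q_n,N\otimes_AF)$, and hence $T_f(N)\otimes_AF\cong T_f(N\otimes_AF)$.
\item The kernel and cokernel of $N\to\uHom_A(Q_n,N)$ are killed by $J^n$. The kernel and cokernel of $N\to T_f(N)$ are $J$-power torsion, and $T_f$ kills $J$-power torsion modules.
\item $T_f(N)\to\uHom_A(Q,T_f(N))$ is an isomorphism.
\item For a module over an $A$-algebra $S$, the value of $T_f$ is the same whether it is computed over $A$ or over $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $Q_n$ is the cokernel of a map of compact projective modules. This gives all of (1) except the monoidal structure. The latter comes from the pairings
\[
\uHom_A(Q_m,N)\otimes_A\uHom_A(Q_n,N')\to\uHom_A(Q_{m+n},N\otimes_AN').
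\]
To see that it is symmetric, note that $f_n(p)q=f_n(q)p$ on $Q_n\otimes_AQ_n$. The right side is invariant under permutations of the factors of $q$. So permutations of $Q_n$ act trivially in the colimit.

For $\phi$ in $\uHom_A(Q_n,N)$, the same identity shows that $f_n(p)\phi$ is the image of $\phi(p)$. Thus $J^n$ kills the cokernel in (2), and it clearly kills the kernel. If $J^mN=0$, then the transition map from stage $n$ to stage $n+m$ is zero. This proves (2). The map in (3) is the shift of the index in the colimit, and (4) holds because $Q_n$ commutes with base change.
\end{proof}

\section{\'Etale algebras in Schur-finite categories}

In this section $\cA$ is Schur-finite. We first prove separability, then show that separable algebras are generically dualizable, and finally deduce (E4) and (E3). The first three results and their proofs take place in $\bA$.

\subsection{Separability and generic finiteness}

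\begin{thm}\label{separable}
A flat, finitely generated, unramified morphism of discrete algebras has a separability idempotent.
\end{thm}
\begin{proof}
We prove the following statement.
\begin{quote}
Let $D=A\oplus I$ be a flat augmented $A$-algebra such that $I$ is a finitely generated ideal and $I=I^2$. Then $(1-\varepsilon)I=0$ for some $\varepsilon\in\Gamma(I)$.
\end{quote}
For a morphism $S\to B$ as in the theorem, this applies to the augmented $B$-algebra $B\otimes_SB$. Its augmentation ideal is generated by $w\otimes1-1\otimes w$, where $w$ runs over generators of $B$. The element $1-\varepsilon$ is then a separability idempotent.

Call an ideal $K\subset A$ good if $(1-\varepsilon)I\subset KI$ for some $\varepsilon\in\Gamma(I)$. Products of good ideals are good, as one sees by multiplying the elements $1-\varepsilon$. Since $I$ is a finitely generated ideal, Lemma \ref{zorn} applies. After dividing by the resulting prime, we may assume that $A$ is a domain in which every nonzero ideal is good. We must show that $0$ is good.

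Take $f$ and $\gamma$ from Proposition \ref{gennak}, put $J=(f)$, and choose $\varepsilon$ with $(1-\varepsilon)I\subset JI$. We have
\[
f(x)\gamma(y)=\gamma(x)\gamma(y)=f(y)\gamma(x),
\]
so $\gamma$ defines an element of $\Gamma\uHom_A(Q,I)$. Let $N$ be the cokernel of $A\to\uHom_A(Q,A)$. As $I$ is flat over $A$, Lemma \ref{transform} gives an exact sequence
\[
I\longrightarrow\uHom_A(Q,I)\longrightarrow N\otimes_AI\longrightarrow0
\]
which is compatible with multiplication by $1-\varepsilon$ on $I$. Since $JN=0$, the last term equals $N\otimes_AI/JI$, and $1-\varepsilon$ acts on it as zero. By the exactness of $\Gamma$, there is $\eta\in\Gamma(I)$ with $(1-\varepsilon)\gamma(x)=f(x)\eta$. On $X\otimes I$ we obtain
\[
f(x)(1-\varepsilon)a=(1-\varepsilon)\gamma(x)a=f(x)\eta a.
\]
Thus $(1-\varepsilon-\eta)I$ is a torsion submodule of the flat module $I$, and so it is zero.
\end{proof}

The next result is a generic form of the theorem of Villamayor and Zelinsky \cite{VZ} that projective separable algebras are finite.

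\begin{prop}[Generic finiteness]\label{genfin}
Let $A$ be a domain and let $B$ be a flat, finitely generated, separable $A$-algebra. There is a nonzero $f:X\to A$, with $X\in\cC$, such that $T_f(A)\otimes_AB$ is a compact projective $T_f(A)$-module.
\end{prop}
\begin{proof}
Choose $\iota:P=V\otimes A\to B$ with $V\in\cC$ such that the image $B_1$ contains $1$ and generates $B$ as an algebra, and such that $e$ lifts to $\Gamma(P\otimes_AP)$. Fix a lift. We also write $e$ for its image in $B_1\otimes_AB_1$.

We first show that $B/B_1$ is torsion. Consider
\[
\phi:B\to(B/B_1)\otimes_AB_1,\qquad b\mapsto[be']\otimes e''.
\]
By \eqref{sep}, its composite with the map to $(B/B_1)\otimes_AB$ is $b\mapsto[e']\otimes be''=0$. So the image of $\phi$ is torsion, by Proposition \ref{genproj}(2). Take $f$ and $\sigma$ from Proposition \ref{genproj}(1) for $P\to B_1$. In $B/B_1$ we have
\[
[b\,\iota(p_a)e']\;p^a\bigl(\sigma(x\otimes e'')\bigr)=[be'\,\iota\sigma(x\otimes e'')]=f(x)[be'e'']=f(x)[b].
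\]
The left side factors through $X\otimes P^\vee\otimes_A\operatorname{im}\phi$. Hence $(f)\cdot(B/B_1)$ is torsion, and therefore so is $B/B_1$.

In particular a nonzero ideal $(g)$ kills the finitely generated module $B_1^2/B_1$. Replace $f$ and $\sigma$ by their products with $g$, and put $J=(f)$. Then $J^mB_1^{m+1}\subset B_1$ for all $m$, so $B/B_1$ is $J$-power torsion. Put $A'=T_f(A)$, $P'=A'\otimes_AP$ and $B'=A'\otimes_AB$. Lemma \ref{transform} gives $T_f(P)=P'$ and $T_f(B_1)=T_f(B)=B'$. So we obtain $A'$-linear maps $\iota:P'\to B'$ and $\sigma:X\otimes B'\to P'$ with $\iota\sigma(x\otimes b)=f(x)b$.

We now construct a trace on $B'$. Define $t:X\otimes B'\to A'$ by $t(x,b)=p^a(\sigma(x\otimes b\,\iota(p_a)))$. By \eqref{sep},
\begin{equation}\label{trace}
e'\,t(x,e'')=e'\,\iota(p_a)\,p^a(\sigma(x\otimes e''))=e'f(x)e''=f(x).
\end{equation}
Consequently $f(y)t(x,b)=t(x,be')\,t(y,e'')$. The right side is symmetric in $x$ and $y$, by \eqref{sep} and the symmetry of $e$. Hence $t$ defines a map
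\[
\tau:B'\to\uHom_A(Q,A')\cong A'\qquad\text{with}\qquad f(x)\tau(b)=t(x,b).
\]
By Lemma \ref{transform}(3), a factor $f(x)$ can be cancelled in $A'$ and in $B'$. Thus $\tau$ is $A'$-linear, and \eqref{trace} gives $e'\tau(e'')=1$. It follows that $b=e'\tau(be'')$. Using the lift of $e$, we see that the identity of $B'$ factors through $P'$.
\end{proof}

\begin{cor}\label{degree}
A flat, finitely generated, separable morphism $A\to B$ of discrete algebras has finite degree.
\end{cor}
\begin{proof}
Call $K\subset A$ good if $KB^{[n]}=B^{[n]}$ for all large $n$. If $B$ has infinite degree, Lemma \ref{zorn} reduces us to a domain $A$ over which every $B^{[n]}$ is nonzero. In the notation of the preceding proof, $A\to A'$ is injective and $B^{[n]}$ is flat, so $R_n=A'\otimes_AB^{[n]}\neq0$. Now $R_n^{\oplus n}$ is a summand of $B'\otimes_{A'}R_n$, hence of $V\otimes R_n$. This contradicts the Schur-finiteness of $V$.
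\end{proof}

We now return to $\cA$, with derived tensor products.

\begin{thm}\label{criterion}
Let $A\to B$ be a flat morphism of algebras such that $\pi_0A\to\pi_0B$ is finitely presented in $\bA$. Then $A\to B$ is \'etale if and only if $\pi_0A\to\pi_0B$ is unramified, if and only if $A\to B$ is separable of finite degree. In particular \textup{(E1)} and \textup{(E2)} hold.
\end{thm}
\begin{proof}
The first condition implies the second by Lemma \ref{basic}(1). The second implies the third by Theorem \ref{separable}, Corollary \ref{degree} and Lemma \ref{basic}(3); note that $B^{[n]}$ is flat, so it vanishes when its $\pi_0$ does. The third implies the first by Lemma \ref{basic}(3) and Proposition \ref{input}(5). This proves (E2).

A morphism $B\to C$ of \'etale $A$-algebras is finitely presented, since both are compact $A$-algebras. It is L-\'etale by the cofiber sequence of cotangent complexes, and it is flat by Lemma \ref{basic}(3). This proves (E1).
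\end{proof}

\begin{cor}
For any $\mathbf E_\infty$-algebra $A$ in $\cA$, the functor $\pi_0$ is an equivalence from \'etale $A$-algebras to the $\pi_0A$-algebras which are flat, finitely presented and unramified in $\bA$.
\end{cor}
\begin{proof}
By \cite[Theorem 6.20]{Lia}, $\pi_0$ is an equivalence onto the \'etale $\pi_0A$-algebras. Apply Theorem \ref{criterion}.
\end{proof}

\subsection{Spreading out and locality on the source}

Flatness is a priori an infinite list of conditions. Generic finiteness lets us verify it using a finite amount of data.

\begin{thm}\label{spread}
Let $A=\varinjlim A_i$ be any filtered colimit of algebras and let $C$ be an \'etale $A$-algebra. Then $C\simeq A\otimes_{A_i}C_i$ for some $i$ and some \'etale $A_i$-algebra $C_i$. If $C$ is faithfully flat, then $C_i$ can be chosen faithfully flat. In particular \textup{(E4)} holds.
\end{thm}
\begin{proof}
The $\infty$-categories of finitely presented algebras and of perfect modules commute with filtered colimits of the base, by compact generation. Using Proposition \ref{input}(5), we may therefore assume that there are an initial index $0$ and a finitely presented L-\'etale $A_0$-algebra $C_0$ with $A\otimes_{A_0}C_0\simeq C$. Put $M=C_0$, or $M=\operatorname{cofib}(A_0\to C_0)$ in the faithfully flat case. By Proposition \ref{input}(3), it suffices to find $i$ such that $A_i\otimes_{A_0}M$ is flat.

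Call a discrete $A_0$-module $N$ \emph{acyclic} if $N\otimes_{A_0}M$ is discrete. As $M$ is connective, acyclic modules are closed under extensions, filtered colimits and kernels of surjections. Call a discrete $A_0$-algebra $S$ \emph{admissible} if all its discrete modules are acyclic. This means that $S\otimes_{A_0}M$ is flat over $S$. Finally, call an ideal $K\subset\pi_0A$ \emph{good} if $\pi_0A/K$ receives a map from an admissible $\pi_0A_0$-algebra which is finitely presented in $\bA$. If $0$ is good, then some $\pi_0A_i$ is admissible, and we are done by Proposition \ref{input}(2).

We check that Lemma \ref{zorn} applies. Only closure under products needs an argument, and it is enough to treat finitely generated good ideals $(f)$ and $(g)$. Write $\pi_0A$ as a filtered colimit of finitely presented $\pi_0A_0$-algebras $S_\alpha$ in $\bA$, and lift $f$ and $g$. For large $\alpha$, both $S_\alpha/(f)$ and $S_\alpha/(g)$ are admissible. A module over $S_\alpha/(f)(g)$ is an extension of modules over these two algebras. So $S_\alpha/(f)(g)$ is admissible, and $(f)(g)$ is good.

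Suppose that $0$ is not good, and take $\mathfrak p$ as in Lemma \ref{zorn}. Now write $S=\pi_0A/\mathfrak p$ as a filtered colimit of finitely presented $\pi_0A_0$-algebras $S_\alpha$ in $\bA$. The algebra $S\otimes_{A_0}C_0$ is \'etale over the domain $S$, so it is discrete and separable. Choose $f:X\to S$ as in Proposition \ref{genfin}, and lift it to $S_\alpha$ for large $\alpha$. Since $f\neq0$, the choice of $\mathfrak p$ shows that $S_\alpha/(f)$ is admissible for large $\alpha$.

We claim that $T_f(S_\alpha)$ is also admissible for large $\alpha$. By Lemma \ref{transform}, $T_f(S)=\varinjlim T_f(S_\alpha)$. The algebra $D=T_f(S)\otimes_{A_0}C_0$ is separable and is compact projective as a module. In the faithfully flat case its unit has a retraction, since the cokernel is flat and finitely presented. The module $D$, its unit, its multiplication, its separability idempotent and this retraction are given by finitely many maps between modules $U\otimes T_f(S)$ with $U\in\cC$, subject to finitely many equations. So they descend to an algebra $D_\alpha$ over some $T_f(S_\alpha)$. This algebra is finitely presented in $\bA$ by its multiplication table, so it is \'etale by Theorem \ref{criterion}. The finitely presented algebras $D_\alpha$ and $T_f(S_\alpha)\otimes_{A_0}C_0$ become equivalent in the colimit, hence after increasing $\alpha$. Then $T_f(S_\alpha)\otimes_{A_0}M$ is compact projective, which proves the claim.

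Fix a large $\alpha$. Every $(f)$-power torsion $S_\alpha$-module is acyclic, because $S_\alpha/(f)$ is admissible. Let $N$ be any discrete $S_\alpha$-module. The kernel and cokernel of $N\to T_f(N)$ are acyclic by Lemma \ref{transform}(2). The target is acyclic because it is a $T_f(S_\alpha)$-module. Hence the image is acyclic, and so is $N$. Thus $S_\alpha$ is admissible and $\mathfrak p$ is good, a contradiction.
\end{proof}

\begin{thm}\label{source}
Property \textup{(E3)} holds.
\end{thm}
\begin{proof}
\'Etale maps are closed under composition. Conversely, suppose that $A\to C$ is \'etale and $B\to C$ is faithfully flat and \'etale. By Proposition \ref{input}(4) and (5), it remains to show that $\pi_0B$ is finitely presented over $\pi_0A$ in $\bA$.

Write $B=\varinjlim B_j$ with $B_j$ finitely presented over $A$. By Theorem \ref{spread}, we may assume that $C=\varinjlim C_j$ for faithfully flat \'etale $B_j$-algebras $C_j$ which are compatible with base change. Apply $\pi_0$ to everything and work in $\bA$. Since $C$ is finitely presented over $A$, some $C_j\to C$ has a section. It is then a surjection between finitely presented $A$-algebras, so its kernel is finitely generated. This surjection is the base change of $B_j\to B$ along the faithfully flat map $B_j\to C_j$. Therefore $B_j\to B$ is surjective, and its kernel $K$ has $K\otimes_{B_j}C_j$ finitely generated. Some finitely generated $K'\subset K$ then satisfies $(K/K')\otimes_{B_j}C_j=0$. So $K=K'$, and $B=B_j/K$ is finitely presented.
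\end{proof}

\section{\'Etale algebras in unbounded rank}

In this section $V\in\cC$ has unbounded rank. We choose nonzero discrete algebras $R_n$ such that $R_n^{\oplus n}$ is a summand of $V\otimes R_n$, and put
\[
R=\prod_{n\geq2}R_n.
\]
Tensor products are taken in $\bA$ unless stated otherwise. The idea is that a finitely presented $R$-algebra can encode a sequence of Boolean systems of polynomial size, while seeing only those consequences which have proofs of bounded degree.

\subsection{Semilattice algebras}

Let $\cF$ be the category of sequences $X=(X_n)_{n\geq2}$ of finite sets with $|X_n|\leq n^c$ for some $c$. Morphisms are arbitrary sequences of maps. Finite limits and colimits are computed levelwise. Put
\[
R[X]=\prod_nR_n[X_n],\qquad\text{so that}\qquad\Gamma(R[X])=\prod_n\Gamma(R_n)[X_n].
\]

\begin{lem}
Each $R[X]$ is a compact projective $R$-module. The construction extends to a colimit-preserving symmetric monoidal functor from $(\Ind(\cF),\times)$ to discrete $R$-modules, and all its values are flat.
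\end{lem}
\begin{proof}
Since $V$ is dualizable, $\prod_n(V^{\otimes c}\otimes R_n)=V^{\otimes c}\otimes R$, and $R[X]$ is a summand of this module. For $R_n$-modules $P_n$ and $M_n$, consider
\[
\Bigl(\prod P_n\Bigr)\otimes_R\Bigl(\prod M_n\Bigr)\to\prod(P_n\otimes_{R_n}M_n).
\]
This is an isomorphism for $P_n=V^{\otimes c}\otimes R_n$, and hence for summands of these. So $R[-]$ is symmetric monoidal on $\cF$. It preserves finite colimits because products in $\bA$ are exact. Extend it by filtered colimits.
\end{proof}

A \emph{semilattice} is a commutative monoid satisfying $s^2=s$. For $X\in\cF$, let $P_d(X)\in\cF$ consist levelwise of the subsets with at most $d$ elements. The free semilattice on $X$ in $\Ind(\cF)$ is $F(X)=\varinjlim_dP_d(X)$, with union as product. Its algebra is
\[
R[F(X)]=\Sym_R(R[X])/(x_v^2-x_v: v\in X).
\]
Here and below, a family of relations indexed by $E\in\cF$ means one morphism out of $R[E]$. It therefore generates a finitely generated ideal.

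Given $E\in\cF$ and two maps $E\rightrightarrows F(X)$, the quotient semilattice is the coequalizer of $F(X)\times E\rightrightarrows F(X)$. We call such a semilattice \emph{finitely presented}. Its algebra is obtained from $R[F(X)]$ by imposing the same relations, so it is finitely presented in $\bA$.

The next proof uses natural contracting homotopies, as in Choi's work on Banach algebras \cite{Cho}.

\begin{prop}\label{semilattice}
For every semilattice $S$ in $\Ind(\cF)$, the $R$-algebra $R[S]$ is flat and L-\'etale. If $S$ is finitely presented, then $R[S]$ is \'etale.
\end{prop}
\begin{proof}
For an ordinary finite semilattice $T$, the ring $\Z[T]$ is a product of copies of $\Z$. Indeed, the characters $s\mapsto1_{s\leq t}$, for $t\in T$, form a unitriangular matrix. So the Hochschild complex
\[
\cdots\to\Z[T^3]\to\Z[T^2]\xrightarrow{0}\Z[T]
\]
has no homology in positive degrees. As a functor of $T$, each term $\Z[T^r]$ is projective, because $T^r$ is corepresented by the finite free semilattice on $r$ generators. The part in positive degrees is thus an exact, bounded below complex of projective functors, and it has a natural contracting homotopy.

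By the Yoneda lemma, this homotopy consists of integral linear combinations of semilattice operations, and its defining equations are formal consequences of the semilattice axioms. The same formulas therefore contract the positive part of the complex with terms $R[S^r]=R[S]^{\otimes_Rr}$. Since $B=R[S]$ is flat, this complex computes the homotopy of the derived tensor product $B\otimes_{B\otimes_RB}B$. Now apply Lemma \ref{basic}(2) and Proposition \ref{input}(5).
\end{proof}

\subsection{The counterexample}

In the \emph{reversible pebble game} on the positions $1,2,3,\dots$, a move adds or removes a pebble at position $m$. The move is allowed if $m=1$ or if position $m-1$ is occupied. The following bound is well known \cite{LV,CDG}; we include the proof.

\begin{lem}\label{pebble}
A game which starts from the empty configuration and never has more than $d$ pebbles on the board occupies only positions less than $2^d$.
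\end{lem}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By a second induction on $r$, we show that a reachable configuration $p_1<\dots<p_r$ has $p_r\leq2^{d-1}+\dots+2^{d-r}$. Put $p_0=0$. Play the game backwards, and let $p_j$ be the first of these $r$ pebbles to be removed. Until then, the moves strictly between $p_{j-1}$ and $p_j$ form a game with at most $d-r$ pebbles which starts from the empty configuration. It reaches $p_j-1$ unless the gap is empty. Hence $p_j-p_{j-1}\leq2^{d-r}$.

Make only these moves, remove $p_j$, and undo the moves. This shows that the configuration without $p_j$ is reachable. Its last pebble is at most $2^{d-1}+\dots+2^{d-r+1}$, and the claim follows.
\end{proof}

\begin{cons}
Let $X_n=\{1,\dots,n\}^2$, viewed as $n$ rows of length $n$. We write $v=(y,m)$ for position $m$ of row $y$. Let $X^{>i}\subset X$ be the part where $m>i$. Put
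\[
A_i=R[F(X^{>i})],\qquad A_\infty=\varinjlim_iA_i.
\]
We denote the generators of $A_i$ by $t_v$. The map $A_i\to A_{i+1}$ is the quotient by the family $t_{(y,i+1)}$. Let $S$ be the semilattice with generators $x_v$, for $v\in X$, and relations
\[
x_{(y,1)}=1,\qquad x_{(y,m)}x_{(y,m+1)}=x_{(y,m)}.
\]
Finally, put
\[
C=(A_0\otimes_RR[S])/(t_vx_v:v\in X).
\]
\end{cons}

\begin{thm}\label{counter}
\begin{enumerate}
\item The algebras $C$ and $A_i$, for $i<\infty$, are \'etale over $R$.
\item The map $A_0\to C$ factors through $A_\infty$, and $A_\infty\to C$ is faithfully flat and \'etale.
\item $A_\infty$ is not flat over $A_i$ for any $i<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Proposition \ref{semilattice} applies to $A_i$. Let $S'$ be the semilattice generated by the $t_v$, the $x_v$ and one more element $z$, subject to the relations of $S$ and $t_vx_vz=t_vx_v$. Then $C=R[S']/(z)$ is a direct factor of the \'etale algebra $R[S']$.

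(2) For each fixed $m$, the family $x_{(y,m)}$ equals $1$ in $S$, by induction on $m$. So the family $t_{(y,m)}$ vanishes in $C$, which gives the factorization. Both $A_\infty$ and $C$ are L-\'etale over $R$, so $A_\infty\to C$ is L-\'etale. It is finitely presented in $\bA$, since $C$ is finitely presented over $A_0$ and $C=A_\infty\otimes_{A_0}C$. By Proposition \ref{input}, it remains to show that it is injective with flat cokernel.

The coequalizer defining $S$ gives $S=\varinjlim_dS_d$, where $S_d$ is the levelwise quotient of $P_d(X)$ by the following equivalence relation. Two subsets are equivalent if they are connected by pebble moves in the rows, with at most $d$ pebbles in total at every step. For a class $c\in S_d$, let $\supp(c)$ be the union of its members. Define the $A_0$-module
\[
C_d=(A_0\otimes_RR[S_d])\big/\bigl\langle t_v\cdot c: c\in S_d,\ v\in\supp(c)\bigr\rangle.
\]
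The ideal $(t_vx_v)$ is generated as an $A_0$-module by the families $t_v\cdot[s]$ with $v\in s\in P_d(X)$, for all $d$. Therefore $C=\varinjlim_dC_d$.

Let $c$ be the class of $s$. In each row, the complement of $s$ is a union of maximal intervals. A sequence of moves starting at $s$ restricts on such an interval to a game starting from the empty configuration. By Lemma \ref{pebble}, only the first $2^d-1$ positions of the interval are ever occupied. Each interval starts at $m=1$ or immediately after an element of $s$. Hence, for $i=2^d$,
\[
|\supp(c)\cap X^{>i}|\leq d\,2^d,
\]
and this intersection is empty for the class $c_0$ of the empty set. The bound is independent of $n$.

Enumerate each intersection as $v_1(c),v_2(c),\dots$. For $1\leq j\leq d2^d$, let $u_j$ be the $A_i$-linear endomorphism of $A_i\otimes_RR[S_d]$ which sends $c$ to $t_{v_j(c)}\cdot c$ if $v_j(c)$ is defined, and to $0$ otherwise. These are finitely many commuting idempotents, and $A_i\otimes_{A_0}C_d$ is the quotient by the sum of their images. So $A_i\otimes_{A_0}C_d$ is compact projective, and it has $A_i\cdot c_0\cong A_i$ as a direct summand. Thus $A_\infty\to A_\infty\otimes_{A_0}C_d$ is injective with compact projective cokernel. Taking the colimit over $d$ proves (2).

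(3) Suppose that $A_\infty$ is flat over $A_i$. Since $A_{i+1}$ is a finitely presented $A_i$-module, the map $A_{i+1}\to A_\infty$ factors through a compact projective $A_i$-module. It therefore lifts along the surjection $A_i\to A_\infty$ to an $A_i$-linear map $A_{i+1}\to A_i$. The image $\varepsilon\in\Gamma(A_i)$ of $1$ maps to $1$ in $A_\infty$ and is killed by the family $t_{(y,i+1)}$.

Now $\varepsilon$ is a sequence of multilinear polynomials $\varepsilon_n$ over the nonzero rings $\Gamma(R_n)$, all of degree at most some $d$. Their constant terms are $1$, as one sees from the augmentation $A_\infty\to R$. Take $n>\max(i,d)$, and set all variables of $\varepsilon_n$ other than the $t_{(y,i+1)}$ equal to zero. The result has constant term $1$ and is killed by each remaining variable. So it equals $\prod_{y=1}^n(1-t_{(y,i+1)})$, which has degree $n>d$. This is a contradiction.
\end{proof}

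\begin{cor}\label{fail}
Each of \textup{(E1)--(E4)} fails in $\cA$.
\end{cor}
\begin{proof}
We show that each property contradicts Theorem \ref{counter}(3).

If (E1) held, all the maps $A_0\to A_i$ would be flat, and so would their colimit.

If (E2) held, $A_0$ would be separable over $R$. As $A_\infty$ is flat over $R$, it would be flat over $A_0$ by Lemma \ref{basic}(3).

If (E3) held, then $R\to A_\infty\to C$ would show that $A_\infty$ is finitely presented over $R$. The kernel of $A_0\to A_\infty$ would be finitely generated, so $A_i=A_\infty$ for some $i$.

If (E4) held, we would have $C\cong A_\infty\otimes_{A_i}C'$ with $C'$ \'etale over $A_i$. Both $C$ and $C'$ are finitely presented $A_i$-algebras in $\bA$, and they become isomorphic over $A_\infty$. So $C=A_j\otimes_{A_i}C\cong A_j\otimes_{A_i}C'$ for some $j<\infty$, and $C$ is flat over $A_j$. By Proposition \ref{input}(4), so is $A_\infty$.
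\end{proof}

Together with Example \ref{cob}, this proves Theorem \ref{B}.

\section{The dichotomy}

It remains to produce an object of unbounded rank from one which is not Schur-finite. We use a variant of Deligne's splitting algebra \cite[\S2]{Del}, and work in $\bA$.

For $W\in\cC$ and $n\geq1$, put $H=\Sym(W^{\oplus n}\oplus(W^\vee)^{\oplus n})$. There are tautological maps $H^{\oplus n}\to W\otimes H\to H^{\oplus n}$. The entries $\delta_{ij}\in\Gamma(H)$ of the composite are the images of the coevaluation under the $i$th copy of $W$ and the $j$th copy of $W^\vee$. Put $\Delta_n=\det(\delta_{ij})$. Over $H[\Delta_n^{-1}]$, the object $W$ has a free summand of rank $n$. Since $\Gamma$ preserves filtered colimits, this algebra is nonzero if $\Delta_n$ is not nilpotent. Hence
\begin{equation}\label{delta}
\text{if no $\Delta_n$ is nilpotent, then $W$ has unbounded rank.}
\end{equation}

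\subsection{Rational categories}

\begin{prop}\label{rational}
If $\cA$ is $\Q$-linear and $V\in\cC$ is not Schur-finite, then $V$ has unbounded rank.
\end{prop}
\begin{proof}
The maps $\Q[\Sn_r]\to\End(V^{\otimes r})$ are injective, since a nonzero element of a kernel could be translated and rescaled to have identity coefficient $1$. Take $W=V$ above. Arrange $nm$ tensor factors in $n$ rows of length $m$. Let $a$ be the idempotent which symmetrizes the rows, and let $b$ be the signed sum of the permutations preserving the columns. Expanding $m$ determinants shows that $\Delta_n^m$ is the image of $b$ under
\[
\End(V^{\otimes nm})=\Gamma\bigl(V^{\otimes nm}\otimes(V^\vee)^{\otimes nm}\bigr)\longrightarrow\Gamma\bigl((\Sym^mV)^{\otimes n}\otimes(\Sym^mV^\vee)^{\otimes n}\bigr).
\]
Rationally this map is identified with $\phi\mapsto a\phi a$. The square of the Young symmetrizer $ab$ is a nonzero multiple of $ab$, so $aba\neq0$ in $\Q[\Sn_{nm}]$. Hence $\Delta_n^m\neq0$, and \eqref{delta} applies.
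\end{proof}

\subsection{Semisimple categories in positive characteristic}

The definition of Schur-finiteness makes sense in any pretannakian category over a field $k$. We need the following form of Regev's theorem \cite{Reg}, with Latyshev's proof; compare \cite[Proposition 4.1]{ISF}.

\begin{lem}\label{regev}
In a pretannakian category, Schur-finite objects are closed under direct sums and tensor products.
\end{lem}
\begin{proof}
Suppose that $U$ satisfies a relation of degree $m$. If a permutation of $r$ letters has a decreasing subsequence of length $m$, the relation expresses its action on $U^{\otimes r}$ in terms of lexicographically smaller permutations. There are at most $m^{2r}$ permutations with no such subsequence, since each is a union of fewer than $m$ increasing subsequences. So the span of the permutations in $\End(U^{\otimes r})$ has dimension at most $m^{2r}$. Conversely, any exponential bound implies Schur-finiteness. Bounds $c^r$ for $U$ and $U'$ give the bounds $c^{2r}$ for $U\otimes U'$ and $(4c)^r$ for $U\oplus U'$.
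\end{proof}

\begin{prop}\label{charp}
Let $\bA=\Ind(\cT)$, where $\cT$ is a semisimple pretannakian category over an algebraically closed field $k$ of characteristic $p>0$. If $V\in\cT$ is not Schur-finite, then $W=V\otimes V^\vee$ has unbounded rank.
\end{prop}
\begin{proof}
We use the Frobenius functors of \cite{Ost,Cou}. Let $q$ be a power of $p$, and let $\mathcal S$ be the quotient of $\operatorname{Rep}_k(\Sn_q)$ by the negligible morphisms. Since $\cT$ is semisimple, $U^{\otimes q}$ is an object of $\cT\boxtimes\operatorname{Rep}_k(\Sn_q)$. Taking its image gives a symmetric monoidal functor $\Phi:\cT\to\cT\boxtimes\mathcal S$, which raises scalars to the $q$th power.

This functor is additive. Indeed, the cross terms of $(f+g)^{\otimes q}$ factor through representations induced from $\Sn_i\times\Sn_{q-i}$ with $0<i<q$. These subgroups have index divisible by $p$, so such representations are negligible. The functor is also faithful, because $\one$ is a summand of $U\otimes U^\vee$ for every $U\neq0$. Hence $\Phi(V)$ is not Schur-finite.

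Write $\Phi(U)=\bigoplus_\alpha\Phi_\alpha(U)\boxtimes L_\alpha$, where the $L_\alpha$ are the simple objects of $\mathcal S$ and $L_0=\one$. Each $L_\alpha$ is Schur-finite, being the image of a finite-dimensional representation. By Lemma \ref{regev}, some $Y=\Phi_\alpha(V)$ is not Schur-finite. Neither is $Y\otimes Y^\vee$, because $\End(M)\otimes_k\End(N)\to\End(M\otimes N)$ is injective in $\cT$. As $Y\otimes Y^\vee$ is a summand of $U=\Phi_0(W)$, the antisymmetrizer of $U^{\otimes n}$ is nonzero for every $n$.

For a representation of a finite group, the multiplicity space of the trivial summand is the image of the map from invariants to coinvariants. So $U$ is the image of
\[
(\Sym^qW^\vee)^\vee=(W^{\otimes q})^{\Sn_q}\longrightarrow\Sym^qW.
\]
This map corresponds to $\delta_{ij}^q$ under duality. Thus $\delta_{ij}^q$ is the coevaluation of $U$ followed by a split injection $U\otimes U^\vee\to\Sym^qW\otimes\Sym^qW^\vee$. It follows that $\Delta_n^q=\det(\delta_{ij}^q)$ is the image of the antisymmetrizer of $U^{\otimes n}$ under a split injection. So $\Delta_n^q\neq0$ for every $q$, and \eqref{delta} applies.
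\end{proof}

\begin{thm}\label{dichotomy}
Suppose that $\cA$ is $\Q$-linear, or that $\bA=\Ind(\cT)$ for a semisimple pretannakian category $\cT$ over an algebraically closed field. If $\cA$ is Schur-finite, then \textup{(E1)--(E4)} all hold. Otherwise they all fail.
\end{thm}
\begin{proof}
The first claim is Theorem \ref{A}. If $\cA$ is not Schur-finite, then Proposition \ref{rational} or Proposition \ref{charp} gives an object of unbounded rank, and Corollary \ref{fail} applies.
\end{proof}

\begin{cor}
Let $k$ be a perfect field. Each of \textup{(E1)--(E4)} holds in $\mathrm{DM}(k,\Q)$, with the Chow $t$-structure, if and only if every rational Chow motive over $k$ is Schur-finite.
\end{cor}
\begin{proof}
This category is projectively rigid, and $\cC$ is the category of rational Chow motives \cite[Example 3.15]{Lia}.
\end{proof}

\section{Questions and future directions}

Theorems \ref{A} and \ref{B} make no assumption on the characteristic. They leave open the categories which are not Schur-finite but have no object of unbounded rank. By Proposition \ref{rational}, the rationalization of such a category is Schur-finite, so the remaining issue lies at finite primes.

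\begin{qu}
Suppose that no compact projective object of $\cA$ has unbounded rank. Do \textup{(E1)--(E4)} hold in $\cA$?
\end{qu}

For Schur-finite $\cA$, Theorem \ref{A} supplies the properties of \'etale maps needed to glue Deligne--Mumford stacks inside $\cA$, as proposed in \cite[\S8]{Lia}. A geometry covering the universal example would need a different class of \'etale maps. The flat, finitely presented, separable maps are a natural candidate, since they satisfy cancellation by Lemma \ref{basic}(3). We do not know whether they always satisfy the analogues of (E3) and (E4).

\end{document}
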